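\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gr}{\operatorname{grad}}

\begin{document}

\title{Derivation, with error bounds, of higher-order model equations for the thermoacoustic resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a corrected mean-field model of the thermoacoustic resonator directly from the wave and heat equations, and prove its accuracy. Let $\eps$ be the loss per transit, $\delta$ the relative half-width of the resonance, and $\tau_p$ the ratio of the acoustic and thermal lifetimes. For a smooth drive of any strength and small $\eps$, the exact solution is global and obeys the new model, at all times, up to $O(\eps^4+\eps\delta+\tau_p\delta)$. The bounds are uniform as $\tau_p\to0$. The model used until now has an error $O(\eps^2+\delta)$, and its $\eps^2$ term is sharp. The main missing effect is heating by the nonresonant part of the sound field.
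\end{abstract}

\section{Derivation of the corrected model}

The system studied here is a layer of absorbing liquid between two parallel plates, one of which vibrates. The absorbed sound warms the liquid, and this lowers the speed of sound. Extending the plane-wave theory of \cite{Lyakhov}, P\'erez-Arjona, S\'anchez-Morcillo and de Valc\'arcel \cite{source,EPL} described the pressure amplitude $P$, the mean temperature $H$ and the thermal grating $G$ by
\begin{equation}\label{old}
\begin{aligned}
\tau_pP_\tau&=-(1+i\Delta)P+P_{\rm in}+i\nabla^2P+i(H+G)P,\\
H_\tau&=-H+D\nabla^2H+2|P|^2,\\
G_\tau&=-\tau_g^{-1}G+D\nabla^2G+|P|^2 .
\end{aligned}
\end{equation}
These equations were later compared with experiments \cite{exp}. Their derivation is formal, and to our knowledge neither an error bound nor the next order is known. Their optical analog, the Lugiato--Lefever equation \cite{LL}, has been justified on finite time intervals for a driven $\phi^4$ equation, which has no walls and no temperature \cite{AGS}. Work on Kerr Fabry--Perot cavities beyond the mean field limit has given linear instability thresholds \cite{Firth,Ziani}. Well-posedness of a related ultrasonic heating model is studied in \cite{NS}.

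The usual method of justification, a residual bound followed by Gronwall's lemma \cite{KSM}, would give constants growing like $e^{C\tau/\tau_p}$, and $\tau_p\sim10^{-6}$ in practice. We avoid this because the temperature acts on the sound as a real potential. The resulting model is Eq.~(\ref{new}), and the theorem that follows it states its accuracy.

\subsection{Sound propagation in a self-heated fluid}

Let $p$ and $\mathbf v$ be the acoustic pressure and velocity, and $T$ the temperature rise. We start from
\begin{equation}\label{phys}
\begin{gathered}
(\partial_t+ac_0)p+\rho_0c^2\dv\mathbf v=0,\qquad
\rho_0(\partial_t+ac_0)\mathbf v+\gr p=0,\\
\partial_tT=\chi\dv\gr T-\gamma_hT+b|p|^2,\qquad
c^{-2}=c_0^{-2}(1-\gamma_pT),
\end{gathered}
\end{equation}
with $\gamma_p<0$ and $b>0$. The acoustic fields are complex, and their real parts are the physical ones.

The physical assumptions are those of \cite{source}. The hydrodynamic nonlinearity is neglected, and viscosity is represented by the absorption coefficient $a$ at the driving frequency $\omega$. The heating is averaged over a period, and heat is lost at the Newton rate $\gamma_h$. We use the equation of state in the form $dp=c^2d\rho$. All that follows is deduced from Eqs.~(\ref{phys}), which retain every longitudinal mode, nonparaxial waves and longitudinal heat diffusion.

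\subsection{Adding the plates}

\subsubsection{Boundary conditions}

The plates are a distance $L$ apart and thermally insulating. They have specific admittances $Y_0>0$ and $Y_1\ge0$, hence transmissivities $\mathcal T_j=4Y_j/(1+Y_j)^2$. The first plate is driven near the eigenfrequency $\omega_c=Nc_0/L$, where $N=m\pi$ and $m\ge1$ is an integer. Define
\begin{gather*}
\eps=aL+Y_0+Y_1,\quad \alpha=aL/\eps,\quad \sigma_j=Y_j/\eps,\quad \sigma=\sigma_0+\sigma_1=1-\alpha,\\
t_p=\frac{L}{c_0\eps},\quad \delta=\frac\eps N,\quad \tau_p=\gamma_ht_p,\quad \Delta=(\omega_c-\omega)t_p,\\
\ell^2=\frac{L^2}{2N\eps},\quad D=\frac{\chi}{\gamma_h\ell^2},\quad \mu=\frac{D}{2N\eps},\quad \tau_g=\frac{\delta}{2D}.
\end{gather*}
To leading order, $t_p,\tau_p,\Delta,D,\tau_g$ are the parameters of \cite{source,EPL}.

We use the time $\tau=\gamma_ht$, the axial coordinate $z$ in units of $L$, and the transverse coordinate $x$ in units of $\ell$. The latter ranges over a torus $\mathbb T^d$ with $d=1$ or $2$, and $\nabla=\nabla_x$. Put
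\[
p=p_*ue^{-i\omega t},\quad \mathbf v=\frac{p_*}{\rho_0c_0}ve^{-i\omega t},\quad
\theta=\frac{|\gamma_p|T}{2\delta},\quad p_*^2=\frac{8\delta\gamma_h}{|\gamma_p|b},
\]
and introduce
\[
\nu=\alpha+i\Delta,\qquad J=\tau_p\partial_\tau+\nu,\qquad \Lambda=1+i\delta J,\qquad M=\nabla^2+iJ .
\]
With $\gr=(\sqrt{2N\eps}\,\nabla,\partial_z)$, and $w$ the axial component of $v$, the problem reads exactly
\begin{equation}\label{full}
\begin{gathered}
iNn^2\Lambda u=\dv v,\qquad iN\Lambda v=\gr u,\qquad n^2=1+2\delta\theta,\\
\cP\theta=4|u|^2,\qquad \cP=\partial_\tau+1-D\nabla^2-\mu\partial_z^2,\\
w|_{z=0}=\eps(S-\sigma_0u),\qquad w|_{z=1}=\eps\sigma_1u,\qquad \theta_z|_{z=0,1}=0 .
\end{gathered}
\end{equation}
The drive $S(\tau,x)$ is the scaled velocity of the vibrating plate. It is smooth, each of its derivatives is bounded, and it vanishes for $\tau\le0$, as do all the fields. It need not be small.

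We fix $\alpha>0$, $\sigma_0>0$, $\sigma_1\ge0$, $\Delta$, $D>0$, the torus and $S$. No constant below depends on $\eps$, on $m$ or on $\tau_p\in(0,1]$. We write
\[
\eta=\eps^4+\eps\delta,\qquad \kappa=\eta+\tau_p\delta .
\]
Since $\delta<\eps$, we have $(\eps^2+\delta)^2\le3\eta$.

\subsubsection{Modal equations}

To construct solutions, we replace $\theta$ in $n^2$ by $\theta^h(\tau)=\theta(\tau-h)$, with $0<h\le\eps\delta$. The delay is removed at the end.

On successive intervals of length $h$, the acoustic problem is then linear and symmetric hyperbolic, with $n^2\ge1$ because $\theta\ge0$. Its boundary conditions are maximally dissipative and its boundary matrix has constant rank. For data vanishing in the past, such a problem has a unique solution, and this solution inherits the tangential regularity of the data \cite{Rauch}. The $z$ derivatives are obtained from the equations. Solving alternately for the sound and the heat thus gives a global smooth solution.

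Eliminating $v$, we find
\begin{equation}\label{helm}
u_{zz}+N^2u=-2N\eps f,\qquad f=Mu-\tfrac\delta2J^2u+\Lambda(\theta^h\Lambda u).
\end{equation}
Define $A$ and $B$ by
\[
u=A\cos Nz+B\sin Nz,\qquad u_z=N(B\cos Nz-A\sin Nz).
\]
They satisfy, with no approximation,
\begin{gather}
A_z=2\eps f\sin Nz,\qquad B_z=-2\eps f\cos Nz,\label{AB}\\
B(0)=i\eps\Lambda\big(S-\sigma_0A(0)\big),\qquad B(1)=i\eps\sigma_1\Lambda A(1).\label{BC}
\end{gather}
The mean fields are
\begin{equation}\label{means}
U=2\!\int_0^1\!u\cos Nz\,dz=\!\int_0^1\!A\,dz,\quad H=\!\int_0^1\!\theta\,dz,\quad G=\!\int_0^1\!\theta\cos2Nz\,dz .
\end{equation}
The two expressions for $U$ agree by an integration by parts. We also set $\vartheta=\theta-H$ and $\cM=M+H$.

\subsubsection{Bounds on the amplitudes}

Let $\partial=(\partial_\tau,\nabla)$. For the moment, suppose that
\begin{equation}\label{boot}
|u|,\ |\partial u|,\ |\theta|,\ |\partial\theta|\le K\qquad\text{for }\tau\le\tau_* .
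\end{equation}
This hypothesis will be proved in Section~\ref{final}.

The notation $\phi=O(r)$ has the following meaning. For each $k$ there are $C_k$ and $\eps_k>0$, depending only on $k$, $K$ and the fixed data, such that $|\partial^\beta\phi|\le C_kr$ for $|\beta|\le k$, $\tau\le\tau_*$ and $\eps\le\eps_k$. These estimates may be multiplied together, and differentiated in $\tau$ and $x$.

\begin{lemma}\label{L1}
Under (\ref{boot}), $A$, $B$, $\theta$ and $f$ are $O(1)$.
\end{lemma}

\begin{proof}
Fix $\tau_1\le\tau_*$, let $\varpi=e^{\alpha(\tau-\tau_1)}$, and put
\[
\langle\phi\rangle_k^2=\sum_{|\beta|\le k}\int_{\tau\le\tau_1}\varpi\,|\partial^\beta\phi|^2\,dx\,dz\,d\tau .
\]
For traces the $z$ integral is omitted. We use Moser's inequalities \cite{Majda}: for $|\beta|\le k$,
\begin{align*}
\|\phi\psi\|_{W^{k,2}}&\le C\big(\|\phi\|_\infty\|\psi\|_{W^{k,2}}+\|\psi\|_\infty\|\phi\|_{W^{k,2}}\big),\\
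\|[\partial^\beta,\phi]\psi\|_{L^2}&\le C\big(\|\phi\|_{W^{1,\infty}}\|\psi\|_{W^{k-1,2}}+\|\psi\|_\infty\|\phi\|_{W^{k,2}}\big).
\end{align*}
We apply them at each $z$ on the sets $[\tau_1-j-1,\tau_1-j]\times\mathbb T^d$ and sum over $j\ge0$. They then hold for the norms $\langle\cdot\rangle_k$.

Let $u_\beta=\partial^\beta u$ and $E_\beta=\int(n^2|u_\beta|^2+|\partial^\beta v|^2)\,dx\,dz$. In the energy identity for the differentiated acoustic equations, the terms of order $1/\delta$ are skew and drop out. What remains is
\begin{multline*}
\tfrac{\tau_p}2E_\beta'+\alpha E_\beta+\sigma_0\!\int_{z=0}\!|u_\beta|^2+\sigma_1\!\int_{z=1}\!|u_\beta|^2\\
=\RE\!\int_{z=0}\!\bar u_\beta\,\partial^\beta S+\delta\tau_p\!\int\theta^h_\tau|u_\beta|^2+2\RE\!\int i\bar u_\beta[\partial^\beta,\theta^h]\Lambda u .
\end{multline*}
Multiply by $\varpi$ and integrate in $\tau$. Since $\tau_p\le1$, the first term uses up at most half of the second. Also $|\Lambda u|\le CK$. For $\delta K\le\alpha/4$ we obtain
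\begin{equation}\label{est1}
\langle u\rangle_k+\langle u|_{z=0}\rangle_k\le C_k\big(1+\langle\theta\rangle_k+\langle u\rangle_{k-1}+\delta\langle u\rangle_k\big).
\end{equation}
For small $\eps$ the last term is absorbed on the left.

Next let $\phi=\partial^\beta\theta$ and $q=4\partial^\beta|u|^2$, with $|\beta|\le k-1$. Put $I=\int(\phi^2+D|\nabla\phi|^2+\mu\phi_z^2)$. The heat equation gives
\[
\tfrac12\Big(\int\phi^2\Big)'+I=\int q\phi,\qquad \int\phi_\tau^2+\tfrac12I'=\int q\phi_\tau .
\]
Integrating against $\varpi$, we bound $\phi$, $\nabla\phi$ and $\phi_\tau$ by $\langle q\rangle_0$, independently of $\mu$. Hence $\langle\theta\rangle_k\le C_k\langle u\rangle_{k-1}$. Starting from $\langle u\rangle_0\le CK$, induction now bounds $\langle\theta\rangle_k$ and the left side of (\ref{est1}). It therefore bounds $\langle f\rangle_{k-2}$.

Integrate (\ref{AB}) from $z=0$, using $A(0)=u|_{z=0}$ and (\ref{BC}). This bounds $A$ and $B$ in $W^{k-2,2}([\tau_1-1,\tau_1]\times\mathbb T^d)$, uniformly in $z$ and $\tau_1$. By Sobolev embedding, $A,B=O(1)$. The maximum principle for $\partial^\beta\theta$ gives $\theta=O(1)$, and then $f=O(1)$.
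\end{proof}

Equations (\ref{helm})--(\ref{BC}) now give $A_z,B_z,B=O(\eps)$ and
\begin{equation}\label{fexp}
f=(M+\theta)u+\delta g+O(\eps\delta),\qquad g=-\tfrac12J^2u+i\theta Ju+iJ(\theta u).
\end{equation}

\subsubsection{Mean field expansion}

We repeatedly use the following integration by parts. If $\phi_z=O(r)$, then
\begin{equation}\label{osc}
\int_0^z\phi\,e^{\pm2iNz'}dz'=\frac{\big[\phi\,e^{\pm2iNz'}\big]_0^z}{\pm2iN}+O(r/N).
\end{equation}
For $z=1$ the whole integral is $O(r/N)$, because $e^{2iN}=1$.

\begin{lemma}\label{L2}
Under (\ref{boot}), $\theta_z=O(\eps)$, and both $A-U$ and $\vartheta$ are $O(\eps^2+\delta)$.
\end{lemma}

\begin{proof}
We have $u_z=O(N)$. The function $\theta_z$ vanishes on the plates, so the maximum principle gives $\theta_z=O(N)$, and hence $f_z=O(N)$. Let
\[
e=|A|^2+|B|^2=|u|^2+N^{-2}|u_z|^2 .
\]
Equation (\ref{helm}) implies $4|u|^2+N^{-2}(|u|^2)_{zz}=2e-4\delta\RE(\bar uf)$. Since $2\mu\delta/D=N^{-2}$, the function $\tilde\theta=\theta-2\delta|u|^2/D$ satisfies
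\begin{equation}\label{tilde}
\cP\tilde\theta=2e-4\delta\RE(\bar uf)-\frac{2\delta}D(\partial_\tau+1-D\nabla^2)|u|^2 .
\end{equation}
The $z$ derivative of the right side is $O(\eps+\delta N)=O(\eps)$. On the plates,
\[
\tilde\theta_z=-\frac{4\eps}{D}\RE(\bar AB)=O(\eps^2).
\]
The maximum principle gives $\tilde\theta_z=O(\eps)$, and so $\theta_z=O(\eps)$.

Substituting (\ref{fexp}) in (\ref{AB}), we get
\begin{equation}\label{AB2}
\begin{aligned}
A_z&=\eps(M+\theta)(B+A\sin2Nz-B\cos2Nz)+O(\eps\delta),\\
B_z&=-\eps(M+\theta)(A+A\cos2Nz+B\sin2Nz)+O(\eps\delta).
\end{aligned}
\end{equation}
Both $(M+\theta)A$ and $(M+\theta)B$ have $z$ derivatives $O(\eps)$, and $(M+\theta)A=\cM U+O(\eps)$. By (\ref{osc}),
\begin{equation}\label{Aint}
A(z)-A(0)=\eps\!\int_0^z\!(M+\theta)B\,dz'+\tfrac\delta2(1-\cos2Nz)\,\cM U+O(\eps\delta).
\end{equation}
In particular, $A=U+O(\eps^2+\delta)$.

The right side of (\ref{tilde}) is therefore $2|U|^2+O(\eps^2+\delta)$. Let $\Theta(\tau,x)$ solve $\cP\Theta=2|U|^2$ from rest. The difference $\tilde\theta-\Theta$ has source $O(\eps^2+\delta)$ and Neumann data $O(\eps^2)$. Compare each of its $\partial$ derivatives with
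\[
\pm\big[C_1(\eps^2+\delta)+C_2\eps^2(z-\tfrac12)^2\big].
\]
These are barriers when $C_2$, and then $C_1$, are large, because $2\mu\eps^2=D\delta$. Thus $\theta=\Theta+O(\eps^2+\delta)$, which proves the bound on $\vartheta$.
\end{proof}

We can now compute the field along the axis. Put
\[
R_0=i(S-\sigma_0U),\qquad R_1=i\sigma_1U,\qquad R=(1-z)R_0+zR_1 .
\]
By (\ref{BC}), $B(j)=\eps R_j+O(\eps^3+\eps\delta)$ for $j=0,1$. By (\ref{AB2}), (\ref{osc}) and Lemma~\ref{L2},
\[
B(z)=B(0)-\eps z\,\cM U+O(\eps^3+\delta),
\]
and at $z=1$ the remainder is $O(\eps^3+\eps\delta)$. Consequently,
\begin{equation}\label{Blin}
\cM U=-i(\sigma U-S)+O(\eps^2+\delta),\qquad B=\eps R+O(\eps^3+\delta).
\end{equation}
The integral term of (\ref{Aint}) is then $\eps^2\cM\int_0^zR\,dz'+O(\eta)$. Averaging (\ref{Aint}) over $z$, and evaluating it at $z=1$, gives the pressures on the plates:
\begin{equation}\label{walls}
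\begin{aligned}
u|_{z=0}=A(0)&=U-\tfrac\delta2\cM U-\eps^2\cM\big(\tfrac13R_0+\tfrac16R_1\big)+O(\eta),\\
(-1)^mu|_{z=1}=A(1)&=U-\tfrac\delta2\cM U+\eps^2\cM\big(\tfrac16R_0+\tfrac13R_1\big)+O(\eta).
\end{aligned}
\end{equation}

Let $X=\sigma_0A(0)+\sigma_1A(1)-S$, and define
\[
q_1=\frac{\sigma_1-2\sigma_0}6,\qquad q_2=\frac{\sigma_0^2-\sigma_0\sigma_1+\sigma_1^2}3 .
\]
From (\ref{Blin}) and (\ref{walls}),
\begin{equation}\label{X}
\Lambda X=\big[1+i\delta(\nu+\tfrac\sigma2)\big](\sigma U-S)+i\eps^2\cM(q_1S+q_2U)+O(\kappa).
\end{equation}
On the other hand, (\ref{AB}) and (\ref{BC}) give the exact balance
\[
\Lambda X=2i\int_0^1f\cos Nz\,dz .
\]
To evaluate the integral, we separate the nonresonant field
\[
r=u-U\cos Nz=(A-U)\cos Nz+B\sin Nz,
\]
which is $O(\eps)$ and orthogonal to $\cos Nz$. Then
\[
2\!\int_0^1\!\theta u\cos Nz\,dz=(H+G)U+\!\int_0^1\!\vartheta(A-U)(1+\cos2Nz)\,dz+\!\int_0^1\!\vartheta B\sin2Nz\,dz .
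\]
The first integral on the right is $O(\eta)$ by Lemma~\ref{L2}. The second is $O(\eps\delta)$ by (\ref{osc}), since $(\vartheta B)_z=O(\eps^2)$. Moreover,
\[
2\int_0^1g\cos Nz\,dz=(2i\nu H-\tfrac12\nu^2)U+O(\eps+\tau_p).
\]
Comparison with (\ref{X}) yields
\begin{multline}\label{Ueq}
i\cM\big[U-\eps^2(q_1S+q_2U)\big]+i\big(G+2i\delta\nu H-\tfrac\delta2\nu^2\big)U\\
=\big[1+i\delta(\nu+\tfrac\sigma2)\big](\sigma U-S)+O(\kappa).
\end{multline}

We turn to the temperature. Averaging the heat equation gives exactly
\[
H_\tau+H-D\nabla^2H=2|U|^2+4\int_0^1|r|^2dz .
\]
In $|r|^2$, the term containing $|A-U|^2$ is $O(\eta)$. The products $|B|^2$ and $(A-U)\bar B$ have $z$ derivatives $O(\eps^2)$, so the oscillating terms that contain them integrate to $O(\eps\delta)$. Using (\ref{Blin}), we obtain
\begin{gather}
H_\tau+H-D\nabla^2H=2|U|^2+2\eps^2\int_0^1|R|^2dz+O(\eta),\label{Heq}\\
\int_0^1|R|^2dz=\tfrac13|S|^2+2q_1\RE(\bar SU)+q_2|U|^2 .\label{Rsq}
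\end{gather}
Projection on $\cos2Nz$ gives
\[
G_\tau+(1+\tau_g^{-1})G-D\nabla^2G=|U|^2+O(\eps).
\]
The maximum principle shows that $G=O(\delta)$. Returning to the equation, we get
\begin{equation}\label{Geq}
G=\tau_g|U|^2+O(\eps\delta).
\end{equation}

\subsubsection{Bounds on the mean fields}

To prove (\ref{boot}) we need a bound, independent of $K$, for the leading-order system
\begin{equation}\label{basic}
\begin{aligned}
\tau_pP_\tau&=-(1+i\Delta)P+i\nabla^2P+iHP+F_1,\\
H_\tau&=-H+D\nabla^2H+2|P|^2+F_2,
\end{aligned}
\end{equation}
where $H$ and $F_2$ are real. From now on $\|\cdot\|_s$ and $\|\cdot\|_{(k)}$ are the norms of $L^s(\mathbb T^d)$ and $W^{k,2}(\mathbb T^d)$. Suprema are taken over past times.

We use two linear estimates, both for zero initial data. Since $H$ is real, the solution of $\tau_pQ_\tau=-(1+i\Delta)Q+i\nabla^2Q+iHQ+F$ obeys
\begin{equation}\label{schr}
\sup\|Q\|_2\le\sup\|F\|_2,\qquad \sup\|Q\|_{(2)}\le C\sup\|F\|_{(2)} .
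\end{equation}
The second bound follows from the first by differentiating twice, and $C$ depends only on $\sup\|H\|_{(4)}$. Neither bound involves $\tau_p$.

For $d\le2$, the heat kernel shows that the solution of $\phi_\tau=-\phi+D\nabla^2\phi+F$ obeys
\begin{equation}\label{heat}
\sup\|\nabla^l\phi\|_s\le C\sup\|F\|_{s'}\quad\text{if }l\in\{0,1\},\ s'\le s,\ \ \tfrac l2+\tfrac1{s'}-\tfrac1s<1 .
\end{equation}

\begin{lemma}\label{L3}
Let $(P,H)$ be a smooth solution of (\ref{basic}) on $\tau\le\tau_*$, starting from rest. Then $P$, $H$, $\partial P$, $\partial H$ are bounded pointwise, and $P$, $H$ are bounded in $W^{4,2}$, by a constant $K_0$. This constant depends on the $C^4$ norms of $F_1$ and $F_2$, but not on $\tau_*$ or $\tau_p$.
\end{lemma}

\begin{proof}
By (\ref{schr}), $\|P\|_2\le C$. By (\ref{heat}) with $s'=1$, $\|H\|_3\le C$. Let $W=1+\sup\|P\|_{(1)}$. The Gagliardo--Nirenberg inequality gives $\|P\|_3^2\le CW^{2/3}$. Using (\ref{heat}) with $s'=3/2$, we find
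\[
\Phi:=\tfrac14\big(\|H\|_2^2+D\|\nabla H\|_2^2\big)\le CW^{4/3},\qquad \Big|\int H|P|^2\Big|\le CW^{2/3}.
\]
As is standard for damped Schr\"odinger equations \cite{Ghidaglia}, consider the energy $E=\int(|\nabla P|^2-H|P|^2)$. It satisfies
\[
\tau_pE'+2E=-2\RE\int\bar P(\nabla^2+H)F_1-\tau_p\int H_\tau|P|^2 .
\]
Eliminating $|P|^2$ with the heat equation gives
\[
\int H_\tau|P|^2=\Phi'+\tfrac12\int(H_\tau^2-H_\tau F_2)\ge\Phi'-C .
\]
Therefore
\[
\tau_p(E+\Phi)'+2(E+\Phi)\le C+2\Phi\le CW^{4/3}.
\]
It follows that $E\le CW^{4/3}$, so $W^2\le CW^{4/3}$ and $W\le C$.

Now $\nabla|P|^2$ is bounded in $L^{3/2}$. Applying (\ref{heat}) to $\nabla H$ bounds $H$ in $W^{2,4}\subset W^{1,\infty}$. The first estimate of (\ref{schr}), applied to the second derivatives of $P$, then bounds $\|P\|_{(2)}$.

For $k=2,3$, a bound on $\|P\|_{(k)}$ bounds $\|H\|_{(k+1)}$ by (\ref{heat}). It then bounds $\|P\|_{(k+1)}$ by (\ref{schr}) and Moser's commutator inequality. The heat equation now bounds $\|H_\tau\|_{(2)}$. Finally, (\ref{schr}) with $Q=P_\tau$ and $F=\partial_\tau F_1+iH_\tau P$ bounds $\|P_\tau\|_{(2)}$. The pointwise bounds follow from $W^{2,2}\subset L^\infty$.
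\end{proof}

\subsection{The corrected model}\label{final}

Define the pressure variable
\begin{equation}\label{Pdef}
P=(1+\tfrac12q_2\eps^2)U-q_1\eps^2S .
\end{equation}
Up to $O(\eps^4)$, this is $1+\frac32q_2\eps^2$ times the first bracket in (\ref{Ueq}). Multiply (\ref{Ueq}) by that factor and use (\ref{Heq})--(\ref{Geq}), together with $\nu+\sigma=1+i\Delta$. Up to remainders $O(\kappa)$, we arrive at
\begin{subequations}\label{new}
\begin{align}
\tau_pP_\tau&=-\Gamma P+sS+i\nabla^2P+i\big[(1+2i\delta\nu)H+\tau_g|P|^2\big]P,\\
H_\tau&=-H+D\nabla^2H+2|P|^2+\eps^2\big[\tfrac23|S|^2+8q_1\RE(\bar SP)\big],
\end{align}
\end{subequations}
with the constants
\[
\Gamma=1+i\Delta+\sigma q_2\eps^2+\tfrac{i\delta}2(1+i\Delta)^2,\qquad
s=1+(\tfrac32q_2-\sigma q_1)\eps^2+i\delta(\nu+\tfrac\sigma2).
\]

\begin{theorem}
Let $k\ge4$. There are $\eps_0>0$ and $C$ such that the following holds for all $\eps\le\eps_0$, $m\ge1$ and $0<\tau_p\le1$.

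\smallskip\noindent
(a) Problem (\ref{full}) has a unique global classical solution starting from rest. The fields $\mathbf Y=(P,H)$ defined by (\ref{means}) and (\ref{Pdef}) are bounded by $C$ in $C^k(\mathbb R\times\mathbb T^d)$. They satisfy (\ref{new}) up to remainders of size at most $C\kappa$ in that norm. The pressures on the plates obey (\ref{walls}), and
\[
|u-P\cos Nz-\eps R\sin Nz|+|\theta-H|\le C(\eps^2+\delta).
\]

\noindent
(b) Let $\tau_0\ge0$, and let $\hat{\mathbf Y}$ solve (\ref{new}) with $\hat{\mathbf Y}(\tau_0)=\mathbf Y(\tau_0)$. For $\tau\ge\tau_0$, as long as the right side is at most $1$, $\hat{\mathbf Y}$ exists and
\[
\|\mathbf Y(\tau)-\hat{\mathbf Y}(\tau)\|_{(2)}\le C\kappa\,e^{C(\tau-\tau_0)} .
\]

\noindent
(c) Let $\mathbf Y_0$ solve (\ref{basic}) from rest with $F_1=S$ and $F_2=0$. Suppose that it is stable, in the sense that the linearization of (\ref{basic}) about $\mathbf Y_0$, with zero data and any forcing $F$, has response at most $C_*\sup\|F\|_{(2)}$ in $W^{2,2}$. If $\eps$ is small in terms of $C_*$, the solution $\hat{\mathbf Y}$ of (\ref{new}) from rest is global and
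\[
\sup_{\tau\ge0}\|\mathbf Y-\hat{\mathbf Y}\|_{(2)}\le CC_*\kappa .
\]

\noindent
(d) Let $(\check P,\check H,\check G)$ solve (\ref{old}) from rest with $P_{\rm in}=S$, and put $\mathcal E(\tau)=\|U-\check P\|_{(2)}+\|H-\check H\|_{(2)}$. Then
\[
\mathcal E(\tau)\le C(\eps^2+\delta)e^{C\tau}
\]
as long as the right side is at most $1$. If $\sigma_1>0$ and $S\not\equiv0$ on $[0,\tau_1]\times\mathbb T^d$, there is $c_*>0$ such that $\sup_{\tau\le\tau_1}\mathcal E\ge c_*\eps^2$ for all small $\eps$ and large $m$.
\end{theorem}

\begin{proof}
(a) Consider first the delayed problem. Let $K_0$ be the constant of Lemma~\ref{L3} for forcings of $C^4$ norm at most $\|S\|_{C^4}+1$, and take $K=K_0+2$. While (\ref{boot}) holds, we have shown that $(P,H)$ solves (\ref{basic}) with
\[
F_1=S+O(\eps^2+\delta),\qquad F_2=O(\eps^2+\delta).
\]
We also have $u=P\cos Nz+O(\eps)$ and $\theta=H+O(\eps)$. For $\eps\le\eps_0$, Lemma~\ref{L3} therefore improves the bound in (\ref{boot}) to $K_0+1$. By continuity, (\ref{boot}) holds for every $\tau_*$, and so do all the expansions above.

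These bounds are uniform in $h$. At fixed parameters, the equations also bound $v$ and the $z$ derivatives that occur in (\ref{full}). We use the bounds with a few more than $k$ derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges as $h\to0$ to a classical solution of (\ref{full}) with the stated estimates. Uniqueness follows from the $L^2$ energy identities for the difference of two solutions and Gronwall's lemma.

(b) System (\ref{new}) is (\ref{basic}) with $(F_1,F_2)=(S,0)+\mathcal N$. Here $\mathcal N$ is a polynomial in $P,\bar P,H$ with coefficients $O(\eps^2+\delta)$. Since $W^{2,2}$ is an algebra, a solution exists as long as it stays bounded in that space.

Put $Q=\hat P-P$ and $Z=\hat H-H$. Let $y_1(\tau)$ and $y_2(\tau)$ be the suprema of their $W^{2,2}$ norms on $[\tau_0,\tau]$. The equation for $Q$ has the real potential $H$, and its forcing is $iZ\hat P$ plus the difference of the $\mathcal N$ terms plus $O(\kappa)$. While $y_1+y_2\le2$, estimate (\ref{schr}) and the heat equation give
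\[
y_1\le C\big(y_2+(\eps^2+\delta)y_1+\kappa\big),\qquad y_2(\tau)\le C\int_{\tau_0}^\tau(y_1+\kappa)\,d\tau' .
\]
Absorb the small term and apply Gronwall's lemma.

(c) By Lemma~\ref{L3}, $\mathbf Y_0$ is global and bounded. The nonlinearity of (\ref{basic}) is quadratic. So, while it is at most $1$, the supremum $y$ of the distance from $\mathbf Y_0$ to either $\mathbf Y$ or $\hat{\mathbf Y}$ satisfies
\[
y\le CC_*(\eps^2+\delta+y^2).
\]
By continuity, $y\le2CC_*(\eps^2+\delta)$ for all time. The difference $\mathbf Y-\hat{\mathbf Y}$ then solves the linearized system with a forcing of norm at most
\[
C(1+C_*)(\eps^2+\delta)\|\mathbf Y-\hat{\mathbf Y}\|_{(2)}+C\kappa .
\]
For small $\eps$ the first term is absorbed.

(d) The third equation of (\ref{old}) gives $\|\check G\|_{(2)}\le C\tau_g\sup\|\check P\|_{(2)}^2$. Also $U=P+O(\eps^2)$. The argument of (b), with $\eps^2+\delta$ in place of $\kappa$, proves the upper bound.

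For the lower bound, subtract the second equation of (\ref{old}) from (\ref{Heq}) and integrate over $[0,\tau_1]\times\mathbb T^d$. This gives
\[
2\eps^2\int_0^{\tau_1}\!\!\int_{\mathbb T^d}\!\int_0^1|R|^2\le C'\sup_{\tau\le\tau_1}\mathcal E+C'\eps^2(\eps^2+N^{-1}),
\]
where $C'$ depends on $\tau_1$. Now $\int_0^1|R|^2dz\ge\frac16(|R_0|^2+|R_1|^2)$ and $iS=R_0+(\sigma_0/\sigma_1)R_1$. The left side is therefore at least a positive constant times $\eps^2\iint|S|^2$.
\end{proof}

Part (a) needs no stability assumption, so it also covers patterned and irregular regimes. The hypothesis of (c) holds, by Duhamel's formula, if $\mathbf Y_0$ converges in $W^{2,2}$ to a steady state whose linearization decays exponentially. In that case $C_*$ may depend on $\tau_p$. If $S$ is even in $x$, only even forcings need to be tested, and this excludes the translation modes of a localized structure.

The constants $\Gamma$ and $s$ only recalibrate the loss, the detuning and the drive. The grating acts as a weak Kerr term, of the same order $\delta$ as other terms that (\ref{old}) omits. The new effect at order $\eps^2$ is the heat deposited by the field $r$, which the mean field limit discards. Its part $\frac23\eps^2|S|^2$ does not decrease away from resonance.

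This heating displaces the onset of bistability. For uniform steady states of (\ref{new}) with $\delta=0$, we have $\RE(\bar SP)=|P|^2+O(\eps^2)$. The response is then the usual cubic, with loss $1+\sigma q_2\eps^2$ and detuning $\Delta-\frac23\eps^2|S|^2$. At leading order its cusp lies at $|S|^2=4\sqrt3/9$. The threshold $\Delta=\sqrt3$ of \cite{EPL} thus becomes
\[
\Delta_c=\sqrt3\,\Big[1+\big(\tfrac8{27}+\sigma q_2\big)\eps^2\Big]+O(\eps^4).
\]

Consider finally the glycerine resonator of \cite{source}, with $\mathcal T=0.1$, $L=5$~cm, $a=10$~m$^{-1}$, $c_0=2\times10^3$~m\,s$^{-1}$ and a drive at 2~MHz. These values give $m=100$, $\eps\approx0.55$, $\sigma_0=\sigma_1\approx0.05$ and $\delta\approx2\times10^{-3}$. The added heating is about $0.2|S|^2$, and the formula above gives $\Delta_c\approx1.89$ in place of $1.73$. The proof does not supply a numerical value of $\eps_0$, so for this resonator these figures are predictions of (\ref{new}) and not certified bounds.

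\end{document}
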